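\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sGr}{\mathtt{sGr}}
\newcommand{\scAlg}{\mathtt{sComm\,Alg}_k}
\newcommand{\Ho}{\mathtt{Ho}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\blank}{\,\mbox{--}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Cyl}{Cyl}
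\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{A short proof of the derived representation adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Ramadoss and Yeung showed that the functor of points of an affine algebraic group $G$, extended to simplicial algebras, has a right derived functor, and that this functor is right adjoint to the derived representation functor. We give a short and complete proof of their theorem, valid for every $G$ over every field. By attaching mapping cylinders, we embed any simplicial algebra in a weakly equivalent one on which $G$ already takes its derived value. Apart from the standard model structures, the construction needs only the K\"unneth formula and the diagonal lemma for bisimplicial sets. We also recover the preservation of homotopy colimits and the description of the derived functor of $\GL_n$ in terms of Waldhausen's monoid.
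\end{abstract}
\maketitle

\section{Introduction}

Representation homology of topological spaces was introduced by Berest, Ramadoss and Yeung in \cite{BRY}. It is obtained by deriving the functor that sends a group to the coordinate ring of its representation scheme. The main theorem of \cite{BRY} provides this derived functor with a right adjoint. That theorem underlies the computations for surfaces and $3$-manifolds made there, and it is the starting point of the sequel \cite{BRY2}. The aim of this paper is to prove it by a direct and elementary argument.

\subsection{The representation adjunction}
Let $k$ be a field, and let $G$ be an affine group scheme of finite type over $k$, with coordinate ring $\cH=\cO(G)$. For a group $\Gamma$, the equations $g_{\gamma\delta}=g_\gamma g_\delta$ cut out a closed subscheme of $\prod_{\gamma\in\Gamma}G$, whose coordinate ring is denoted $\Gamma_G$. Algebra maps $\Gamma_G\to A$ are the same as group homomorphisms $\Gamma\to G(A)$. Working degreewise, one obtains an adjunction between simplicial groups and simplicial commutative $k$-algebras:
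\begin{equation}\label{adj}
(\blank)_G:\ \sGr\,\rightleftarrows\,\scAlg\ :G\,.
\end{equation}

This is not a Quillen adjunction in general. Every simplicial algebra is fibrant, yet $G$ need not preserve weak equivalences. For example, if $P\to k[x^{\pm1}]$ is a resolution by polynomial algebras, then $\GL_1(P)=k^\times$, whereas $\GL_1(k[x^{\pm1}])=k^\times\times\mathbb Z$.

\subsection{Main results}
The theorem to be proved is the following. It appears in \cite{BRY}, for $k$ of characteristic zero, as Theorem~1.1 and, with the assertion of absoluteness, as Theorem~3.1.

\begin{theorem}\label{main}
The functors \eqref{adj} have total derived functors $\bL(\blank)_G$ and $\bR G$. Both are absolute, and they form an adjoint pair
\[
\bL(\blank)_G:\ \Ho(\sGr)\,\rightleftarrows\,\Ho(\scAlg)\ :\bR G\,.
\]
\end{theorem}

Here a total derived functor, which is a Kan extension along a localization, is \emph{absolute} if it remains a Kan extension after composition with any functor \cite{Mal}.

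To describe the proof, choose a cofibrant resolution $P\to\cH$, that is, a surjective weak equivalence with $P$ cofibrant. It gives an inclusion of simplicial sets
\begin{equation}\label{incl}
G(A)=\Map(\cH,A)\ \subseteq\ \Map(P,A)\,.
\end{equation}
The smaller one is a simplicial group but is not homotopy invariant in $A$. The larger one is homotopy invariant but has no evident group structure, as $P$ need not be a Hopf algebra. We show that the difference between the two can be removed by enlarging $A$.

\begin{theorem}\label{repl}
There are a functor $T^\infty:\scAlg\to\scAlg$ and a natural weak equivalence $A\to T^\infty A$ such that the inclusion
\[
G(T^\infty A)\ \subseteq\ \Map(P,T^\infty A)
\]
is a weak equivalence for every $A$.
\end{theorem}

The functor $T^\infty$ is the infinite iterate of a functor $T$, which freely adjoins to $A$ a homotopy pushing the right side of \eqref{incl} into the left side. The algebra $TA$ is a double mapping cylinder, and the K\"unneth formula shows that it is weakly equivalent to $A$. Theorem~\ref{main} follows formally, together with the formula
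\begin{equation}\label{RG}
\bR G(A)=G(T^\infty A)\,.
\end{equation}
In particular, \eqref{adj} is a deformable adjunction in the sense of \cite{DHKS}. This corrects a remark to the contrary made, without proof, after \cite[Theorem~1.1]{BRY}.

\subsection{Relation to earlier work}
The argument of \cite{BRY} replaces $\sGr$ by an auxiliary model category and returns to $\sGr$ by an adjunction theorem for the model approximations of \cite{CS}. For $G=\GL_n$, the auxiliary objects are simplicial monoids, and the proof uses the group completion theorem of \cite{DK} and an acyclicity theorem for formally smooth algebras from \cite{BFR}. For general $G$, they are reduced simplicial spaces. One then needs Bergner's rigidification theorem \cite{Be} and a resolution of the whole nerve of $G$, as in \cite{GV} (see also \cite{Kap}). This case is presented in \cite[Section~3.4]{BRY} as a sketch, with the main verification deferred. The proof below treats all $G$ at once, stays within the two categories in \eqref{adj}, and uses none of these results.

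The idea of improving the target, so that a non-cofibrant source behaves like a cofibrant one, is not new. The closest instance known to us is Pridham's Henselian model structure on commutative DG algebras, in which smooth affine algebras are cofibrant (see \cite[Proposition~3.12]{Pr} and the discussion following it). Our replacement requires no smoothness, Henselization or new model structure. It is a homotopical form of Quillen's small object argument \cite{Q}, iterated in the manner of Kan's $\mathrm{Ex}^\infty$ \cite{Kan}. The existence of $\bL(\blank)_G$, which is the easy part of Theorem~\ref{main}, is proved as in \cite[Lemma~3.1]{BRY}. The formal passage from replacement functors to a derived adjunction is due to Dwyer, Hirschhorn, Kan and Smith \cite{DHKS} and Maltsiniotis \cite{Mal}. We include proofs of both.

\subsection{Outline of the paper}
Section~\ref{S2} lists the standard facts that we use and proves a lemma on mapping cylinders. Theorems~\ref{repl} and~\ref{main} are proved in Section~\ref{S3}. Section~\ref{S4}, which is not needed for these proofs, recovers three further results of \cite{BRY}. The Appendix contains the formal lemma on derived adjunctions.

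\section{Preliminaries}\label{S2}

In this section, we collect the tools for the proof. All algebras are commutative and unital, and unmarked tensor products are taken over $k$.

\subsection{Simplicial groups and algebras}
By \cite[II.4]{Q}, both $\sGr$ and $\scAlg$ are simplicial model categories, whose weak equivalences and fibrations are detected on underlying simplicial sets. Every object is fibrant and has a functorial cofibrant resolution. For a simplicial set $X$ and an object $B$ of either category, $X\odot B$ denotes the object given in degree $n$ by the coproduct of $X_n$ copies of $B_n$. For algebras, this coproduct is $B_n^{\otimes X_n}$. The function complexes are characterized by
\begin{equation}\label{tensor}
\Hom(X\odot B,\,A)\cong\Hom(X,\,\Map(B,A))\,.
\end{equation}
In particular, $\Map(\cH,A)_n=\Hom(\cH,A_n)=G(A_n)$, as asserted in \eqref{incl}. A simplicial homotopy is a morphism $\Delta^1\odot B\to A$.

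We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $P$ is cofibrant, $\Map(P,\blank)$ preserves weak equivalences.
\item[(F2)] Simplicial homotopy equivalences are weak equivalences. The converse holds for maps between cofibrant objects.
\item[(F3)] Weak equivalences of simplicial sets are closed under filtered colimits.
\item[(F4)] The tensor product of any family of weak equivalences in $\scAlg$ is a weak equivalence.
\item[(F5)] A map of bisimplicial sets that is a weak equivalence on every row induces a weak equivalence of diagonals.
\end{enumerate}
Facts (F1) and (F2) hold in any simplicial model category whose objects are all fibrant \cite[II.2]{Q}. Fact (F3) holds because homotopy groups commute with filtered colimits. For finite families, (F4) is the Eilenberg--Zilber and K\"unneth isomorphism $\pi_*(A\otimes B)\cong\pi_*A\otimes\pi_*B$; the general case follows by (F3). For (F5), see \cite[Section~IV.1]{GJ}.

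\subsection{Mapping cylinders}
The \emph{double mapping cylinder} of a diagram of simplicial algebras $A\xleftarrow{\,e\,}E\xrightarrow{\,\varphi\,}E'$ is
\[
\Cyl(e,\varphi):=A\otimes_E(\Delta^1\odot E)\otimes_E E'\,,
\]
where $A$ is attached at the vertex $0$ of $\Delta^1$ and $E'$ at the vertex $1$. The point of the next lemma is that it has no cofibrancy hypothesis.

\begin{lemma}\label{cyl}
If $\varphi$ is a weak equivalence, so is $A\to\Cyl(e,\varphi)$.
\end{lemma}

\begin{proof}
Factor the map as $A\to\Cyl(e,\id_E)\to\Cyl(e,\varphi)$. The contraction of $\Delta^1$ onto its vertex $0$ makes $A$ a simplicial deformation retract of $\Cyl(e,\id_E)$, so the first arrow is a weak equivalence by (F2).

The set $\Delta^1_m$ consists of two constant simplices and $m$ others. Hence $\Cyl(e,\varphi)$ is the diagonal of the bisimplicial algebra whose $m$-th row is
\begin{equation}\label{bar}
A\otimes_E E^{\otimes\Delta^1_m}\otimes_E E'\ \cong\ A\otimes E^{\otimes m}\otimes E'\,.
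\end{equation}
On this row, the second arrow is $\id\otimes\id\otimes\varphi$. It is therefore a weak equivalence by (F4) and (F5).
\end{proof}

\section{The derived representation adjunction}\label{S3}

In this section, we construct $T$ and prove the two theorems of the Introduction. We write $K(A):=\Map(P,A)$. Since $P\to\cH$ is surjective, $G(A)$ is a simplicial subset of $K(A)$.

\subsection{The functor $T$}

\begin{proposition}\label{step}
There are a functor $T:\scAlg\to\scAlg$ and a natural injective weak equivalence $A\to TA$ such that the induced map
\[
(K(A),\,G(A))\ \to\ (K(TA),\,G(TA))
\]
is homotopic, as a map of pairs, to a map with image in $G(TA)$.
\end{proposition}

\begin{proof}
Put $(X,Y):=(K(A),G(A))$, and consider the morphism
\[
\varphi:\ E:=(X\odot P)\otimes_{Y\odot P}(Y\odot\cH)\ \longrightarrow\ X\odot\cH
\]
induced by $P\to\cH$ and $Y\subseteq X$. By \eqref{tensor}, a morphism $E\to B$ is the same as a map of pairs $(X,Y)\to(K(B),G(B))$. It factors through $\varphi$ exactly when this map has image in $G(B)$. Likewise, a morphism $\Delta^1\odot E\to B$ is a homotopy of maps of pairs.

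Let $e:E\to A$ correspond to the identity map of $(X,Y)$, and define
\[
TA:=\Cyl(e,\varphi)\,.
\]
This is functorial in $A$. The canonical morphism $\Delta^1\odot E\to TA$ starts at the composite $E\xrightarrow{e}A\to TA$ and ends at a morphism factoring through $\varphi$, so it is the required homotopy. By \eqref{bar}, $(TA)_n$ is the tensor product of $A_n$ with a nonzero $k$-algebra, so $A\to TA$ is injective.

By Lemma~\ref{cyl}, it remains to see that $\varphi$ is a weak equivalence. It is the diagonal of the map of bisimplicial algebras whose $m$-th row is
\[
P^{\otimes X_m}\otimes_{P^{\otimes Y_m}}\cH^{\otimes Y_m}
\ \cong\ P^{\otimes(X_m\setminus Y_m)}\otimes\cH^{\otimes Y_m}
\ \longrightarrow\ \cH^{\otimes X_m}\,.
\]
This is a tensor product of copies of $P\to\cH$ and of $\id_{\cH}$, so (F4) and (F5) apply.
\end{proof}

\subsection{Proof of Theorem~\ref{repl}}
Let $T^\infty A$ be the union of the chain
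\[
A\subseteq TA\subseteq T(TA)\subseteq\cdots\,.
\]
By (F3), $A\to T^\infty A$ is a weak equivalence. Put $(X^i,Y^i):=(K(T^iA),G(T^iA))$, and let $(X^\infty,Y^\infty)$ be the union of these pairs over $i\ge0$. Since the algebra $\cH$ is finitely generated, we have
\[
G(T^\infty A)=Y^\infty\ \subseteq\ X^\infty\ \subseteq\ K(T^\infty A)\,.
\]
By (F1) and (F3), $K(A)$ maps by weak equivalences to both $X^\infty$ and $K(T^\infty A)$. Hence the second inclusion is a weak equivalence.

For the first inclusion, take a continuous map $(D^n,\partial D^n)\to(|X^\infty|,|Y^\infty|)$, where $n\ge0$. By compactness, it factors through some $(|X^i|,|Y^i|)$. By Proposition~\ref{step}, it is then homotopic, as a map of pairs, to a map into $|Y^{i+1}|\subseteq|Y^\infty|$. This says that the pair $(|X^\infty|,|Y^\infty|)$ is $n$-connected for all $n$ (see \cite[Section~4.1]{Ha}). Thus the first inclusion is a weak equivalence as well. \qed

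\subsection{Proof of Theorem~\ref{main}}\label{S33}
Let $Q\Gamma\to\Gamma$ be a functorial cofibrant resolution in $\sGr$. We apply Lemma~\ref{formal} of the Appendix with this $Q$ and with $R=T^\infty$. There are two hypotheses to check.

The functor $(\blank)_G$ is defined degreewise and preserves coproducts. It therefore commutes with $\Delta^1\odot\blank$ and preserves simplicial homotopies. By (F2), it preserves weak equivalences between cofibrant simplicial groups.

Next, let $f:T^\infty A\to T^\infty B$ be any weak equivalence. Then $K(f)$ is a weak equivalence by (F1). By Theorem~\ref{repl}, so is its restriction $G(f)$.

Lemma~\ref{formal} now shows that $\Gamma\mapsto(Q\Gamma)_G$ and $A\mapsto G(T^\infty A)$ are absolute total derived functors of the functors \eqref{adj}, and that they are adjoint. \qed

\begin{remark}
The finite generation of $\cH$ was used only for the equality $G(T^\infty A)=Y^\infty$. For an arbitrary affine group scheme, iterate $T$ up to an infinite regular cardinal larger than the cardinality of $\cH$, taking unions at limit ordinals. Every homomorphism from $\cH$ to the union then lands in one stage, and the rest of the proof is unchanged.
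\end{remark}

\section{Complements}\label{S4}

In this section, we first deduce the two results that accompany Theorem~\ref{main} in \cite{BRY}. We then add a comment on suspensions.

\subsection{Homotopy colimits}
The following is \cite[Theorem~3.2]{BRY}.

\begin{corollary}
The functor $\bL(\blank)_G$ preserves all small homotopy colimits.
\end{corollary}

\begin{proof}
Let $I$ be a small category. The categories of $I$-diagrams in $\sGr$ and $\scAlg$ have projective model structures, and on their homotopy categories $\hocolim_I$ is left adjoint to the constant diagram functor $c$ (see \cite[Section~11.6]{Hi}). Applied objectwise, $Q$ and $T^\infty$ still satisfy the hypotheses of Lemma~\ref{formal}. So the objectwise extensions of $\bL(\blank)_G$ and $\bR G$ are adjoint. By \eqref{RG}, $\bR G\circ c=c\circ\bR G$. Passing to left adjoints gives $\hocolim_I\circ\,\bL(\blank)_G\cong\bL(\blank)_G\circ\hocolim_I$.
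\end{proof}

\subsection{The general linear group}
Following Waldhausen \cite{Wa}, let $\widehat{\GL}_n(A)\subseteq M_n(A)$ be the simplicial monoid of matrices that become invertible over $\pi_0A$. Let $\bL l$ be the derived group completion functor on simplicial monoids. The last assertion below is formula (1.8) of \cite{BRY}.

\begin{corollary}
For a suitable choice of $P$, the inclusions
\[
\GL_n(T^\infty A)\ \hookrightarrow\ \widehat{\GL}_n(T^\infty A)\ \hookleftarrow\ \widehat{\GL}_n(A)
\]
are weak equivalences of simplicial monoids. Hence $\bR\GL_n\cong\bL l\circ\widehat{\GL}_n$.
\end{corollary}

\begin{proof}
Let $S=k[x_{ij},y]$, and let $P$ be the double mapping cylinder of $S\leftarrow k[t]\to k$, where $t$ is sent to $y\det(x)$ and to $1$, respectively. The map $S\to P$ is a pushout of $\partial\Delta^1\odot k[t]\to\Delta^1\odot k[t]$. Thus $k[x_{ij}]\to P$ is a cofibration, and $P$ is cofibrant. By \eqref{bar}, $P$ is the bar construction computing $\Tor^{k[t]}_*(S,k)$. Since $y\det(x)-1$ is not a zero divisor in $S$, it is a resolution of $\cO(\GL_n)$.

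Restriction to $k[x_{ij}]$ is a Kan fibration $K(B)\to M_n(B)$ for any $B$. Its fibre over a vertex $g$ is the homotopy fibre, over $1$, of multiplication by $\det(g)$ on $B$. This is contractible if $\det(g)$ is invertible in $\pi_0B$, and empty otherwise. So we get a weak equivalence $K(B)\to\widehat{\GL}_n(B)$, natural in $B$. The first assertion now follows from Theorem~\ref{repl} and (F1).

Finally, a cofibrant simplicial monoid whose $\pi_0$ is a group maps to its group completion by a weak equivalence \cite[Proposition~10.4]{DK}. Thus $\bL l(\Gamma)\cong\Gamma$, naturally in the simplicial group $\Gamma$, and the second assertion follows from the first.
\end{proof}

\subsection{Suspensions}
The comparison with higher Hochschild homology \cite[Theorem~1.3]{BRY} needs only the underived adjunction. Let $\cH$ be any commutative Hopf algebra and $G=\Spec\cH$. The representation homology of a reduced simplicial set $Z$ is $\HR_*(Z,\cH)=\pi_*(\mathbb GZ)_G$, where $\mathbb G$ is the Kan loop group functor. The higher Hochschild homology \cite{Pi} of a simplicial set $X$ is $\HH_*(X,\cH)=\pi_*(X\odot\cH)$. If $X$ is pointed, one also puts $\HH_*(X,\cH;k)=\pi_*[(X\odot\cH)\otimes_{\cH}k]$, using the basepoint and the counit.

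\begin{proposition}
There are natural isomorphisms of graded algebras
\[
\HR_*(\Sigma X,\cH)\cong\HH_*(X,\cH;k)\,,\qquad
\HR_*(\Sigma(X_+),\cH)\cong\HH_*(X,\cH)
\]
for pointed and for arbitrary simplicial sets $X$, respectively.
\end{proposition}

\begin{proof}
As in \cite{BRY}, we use Milnor's identification of $\mathbb G\Sigma X$ with the free simplicial group on the pointed simplicial set $X$ (see \cite[Section~V.6]{GJ}). By \eqref{adj}, morphisms $(\mathbb G\Sigma X)_G\to A$ are then pointed maps $X\to G(A)$. By \eqref{tensor}, so are morphisms $(X\odot\cH)\otimes_{\cH}k\to A$. Hence these two simplicial algebras are naturally isomorphic. This gives the first isomorphism, and replacing $X$ by $X_+$ gives the second.
\end{proof}

\appendix

\section{Derived adjunctions}

In this Appendix, we prove the known lemma used in Section~\ref{S33} (see \cite[41--44]{DHKS} and \cite{Mal}). The chain of bijections at the end of the proof also appears in \cite[Lemma~A.1]{BRY}. Let $\cC$ and $\cD$ be categories with weak equivalences satisfying the 2-of-3 property, and suppose that their homotopy categories are locally small. We write $[\blank,\blank]$ for sets of morphisms in the homotopy categories.

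\begin{lemma}\label{formal}
Let $F:\cC\rightleftarrows\cD:G$ be an adjunction, and let $q:Q\to\id_{\cC}$ and $r:\id_{\cD}\to R$ be natural weak equivalences. Suppose that $F$ preserves weak equivalences between objects of the form $Q\Gamma$, and that $G$ preserves weak equivalences between objects of the form $RA$. Then $FQ$ and $GR$ induce absolute total derived functors $\bL F$ and $\bR G$, and $\bL F$ is left adjoint to $\bR G$.
\end{lemma}

\begin{proof}
By 2-of-3, $Q$ and $R$ preserve weak equivalences, hence so do $FQ$ and $GR$. Let $U:\cC\to\cE$ and $V:\cD\to\cE$ be functors that invert weak equivalences, that is, arbitrary functors on the homotopy categories. To say that $GR$ is an absolute right derived functor of $G$ is to say that
\[
\Nat(UGR,\,V)\to\Nat(UG,\,V)\,,\qquad\beta\mapsto\beta\circ UG(r)\,,
\]
is always bijective. Given $\alpha:UG\to V$, the formula $\beta_A=V(r_A)^{-1}\circ\alpha_{RA}$ defines a preimage. Conversely, if $\beta$ is any preimage, then $\beta_{RA}$ is determined by $\alpha$, because $UG(r_{RA})$ is invertible. So is $\beta_A=V(r_A)^{-1}\circ\beta_{RA}\circ UGR(r_A)$. This proves the claim for $GR$, and the claim for $FQ$ is dual.

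These two universal properties and the adjunction between $F$ and $G$ give bijections
\[
\Nat(UGR,\,V)\cong\Nat(UG,\,V)\cong\Nat(U,\,VF)\cong\Nat(U,\,VFQ)\,,
\]
natural in $U$ and $V$. Take $\cE$ to be the category of sets and $U=[\Gamma,\blank]$. By the Yoneda Lemma, the last term is $V(FQ\Gamma)\cong\Nat([FQ\Gamma,\blank],\,V)$. Since $V$ is arbitrary, we conclude that $[\Gamma,\,GR(\blank)]\cong[FQ\Gamma,\blank]$, naturally in $\Gamma$.
\end{proof}

\end{document}
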